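\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\e}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Minimal data rates and the defect in Pesin's formula\\
for nonlinear control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract. {\small We determine the least rate of information needed to
confine a smooth nonlinear control system to a compact part of a controllable
region. It is the infimum, over ergodic processes in the region, of the sum of the
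positive Lyapunov exponents minus the entropy of the state given the inputs. No
hyperbolicity is assumed, and zero exponents are allowed. Lower bounds of this form
were known for uniformly and partially hyperbolic sets, with equality in extreme
cases. We also show that the same quantity bounds from below the capacity of any
memoryless channel through which a noisy system is made ergodic.}}

\vskip .4in
A controller that watches a system through a digital channel needs a certain number
of bits per unit time to keep the state in a given region. For linear systems this
number is given by the unstable eigenvalues. In this paper we compute it for
nonlinear systems.

\bigskip\noindent
{\bf The expected picture}

\smallskip
Suppose the controller tries to imitate a stationary process of inputs and states.
Let $\Lambda$ be the sum of the positive Lyapunov exponents of this process, and $h$
the entropy of the states when the inputs are known. A typical string of $n$ inputs
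is compatible with about $e^{nh}$ distinguishable orbits, and the initial points that
follow one of these orbits should have volume about $e^{-n\Lambda}$. One string
therefore serves a volume $e^{-n(\Lambda-h)}$. This suggests that the minimal data
rate is the infimum of $\Lambda-h$, the defect in Pesin's entropy formula.

Two things stand in the way. First, the sets served by different strings have to be
arranged so that they cover every initial point. Second, and more seriously, the
orbits of Lebesgue typical points need not behave like typical orbits of any
invariant measure. Near the figure-eight attractor \cite{Y02}, no control is needed
to confine the state, and yet the only invariant measure has $\Lambda-h>0$. So the
picture is false without a further hypothesis.

\bigskip\noindent
{\bf Controllable systems}

\smallskip
The same example separates physical measures from SRB measures. Blumenthal and Young
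\cite{BY} showed geometrically why it has no counterpart among random maps whose
stationary measure has a density. They cut that measure into flat discs and push the
discs forward through Lyapunov charts. A forward orbit has no unstable direction, so
they supply it with a past which places it in a uniformity set. The argument works
because the initial point has a density, is typical for a stationary process, and is
independent of the maps to come.

Feedback destroys this independence, but a channel limits the amount by which it can
fail. Moreover, a controllable system can be given the randomness that the argument
needs: the controller occasionally makes a random move, which costs no information.
These two observations lead to the following.

\bigskip\noindent
{\bf Main Result (informal version).} {\it For a $C^2$ control system and a
controllable open set $D$, the minimal data rate for keeping the state in a compact
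subset of $D$ equals the infimum of $\Lambda-h$ over ergodic processes compactly
supported in $D$.}

\bigskip
The precise statement is in Section 1. For the linear data rate theorem see
\cite{TM}, and for its local version at an equilibrium see \cite{NEMM}. The global
problem was formulated through topological feedback entropy in \cite{NEMM} and
through invariance entropy by Colonius and Kawan \cite{CK}; the monograph \cite{K13}
is devoted to it. Kawan \cite{K11} bounded the rate for a control set from above by
the value of $\Lambda$ on regular periodic orbits. Da Silva and Kawan \cite{DK} proved
that this bound is sharp for uniformly hyperbolic control sets in which the inputs
determine the orbit, so that $h=0$. The closest work is that of Kawan and Da Silva
\cite{KD} and Kawan \cite{K21}, to whom the use of $\Lambda-h$ in this problem is due.
They obtained lower bounds of this form for certain partially hyperbolic sets and for
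uniformly hyperbolic sets, and \cite{K21} proves sharpness in two extreme cases. As far
as we know, sharpness between these extremes has remained open, and no general formula
has been available without a hyperbolic splitting. For noisy systems, Y\"uksel \cite{Yu}
and Garcia, Kawan and Y\"uksel \cite{GKY} bounded the channel capacity from below by the
average logarithm of the Jacobian determinant.

Besides \cite{BY}, the proof uses a partition of Ma\~n\'e \cite{Ma}, a counting
argument of Katok \cite{Ka}, and a random covering of the kind familiar from source
coding. The relation between $\Lambda-h$ and escape of volume for a single map goes back
to Bowen and Ruelle \cite{BR}. Part (b) of our Main Proposition is a version with inputs
of a lower bound of Young \cite{Y90}.


\section{Setting and statement of results}

Let $M$ be a connected Riemannian manifold of dimension $d\ge1$, without boundary and
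not necessarily compact. Let $U$ be a compact metric space. For each $u\in U$ let
$f_u:M\to M$ be a $C^2$ local diffeomorphism, and assume that $f_u(x)$ and its first
two derivatives in $x$ are continuous in $(u,x)$. The control system is
\[
x_{t+1}=f_{u_t}(x_t).
\]
For a {\it word} $w=(w_0,\dots,w_{n-1})\in U^n$ write
$f^t_w=f_{w_{t-1}}\circ\dots\circ f_{w_0}$ and $f_w=f^n_w$. We say that $w$ {\it keeps
$x$ in $Q$} if $f^t_wx\in Q$ for $0\le t\le n$. Let $\B$ be the closed unit ball of $\R^d$.

\begin{defn}
A nonempty open set $D\subset M$ is {\bf controllable} if the following hold.
\begin{itemize}
\item[(C1)] For all $x,y\in D$, some word $w$ keeps $x$ in $D$ and has $f_wx=y$.
\item[(C2)] There are $x_*\in D$, $m\ge1$ and a continuous map $W:\B\to U^m$ such that
$W(0)$ keeps $x_*$ in $D$, the map $(x,p)\mapsto f_{W(p)}x$ is $C^1$ near $(x_*,0)$, and
its derivative in $p$ at $(x_*,0)$ is invertible.
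\end{itemize}
\end{defn}

Condition (C2) concerns a single point and is often automatic. Suppose that $U$ is the
closure of an open subset of a Euclidean space, that $f_u(x)$ is $C^\infty$ in $(u,x)$,
and that (C1) holds with inputs in the interior of $U$. Then the countably many endpoint
maps $w\mapsto f_wx_*$ cover $D$, so by Sard's theorem one of them has a regular point.
This gives (C2).

For compact sets $K\subset Q$, let $r(n,K,Q)\in[1,\infty]$ be the least number of words of
length $n$ such that each $x\in K$ is kept in $Q$ by one of them. Its upper exponential
growth rate is the {\it invariance entropy} $h_{\rm inv}(K,Q)$ of \cite{CK}. It measures a
data rate, since a controller that can have received only $N$ different messages can have
applied only $N$ different words; see \cite{K13}. Let also
\[
v(n,Q)=\sup_{w\in U^n}\vol\{x: w\mbox{ keeps $x$ in $Q$}\}.
\]
The {\it minimal data rate} and the {\it minimal escape rate} of $D$ are
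\[
R(K,D)=\inf_Q\,\limsup_{n\to\infty}\frac1n\log r(n,K,Q),\qquad
e(D)=\inf_Q\,\limsup_{n\to\infty}\Big(-\frac1n\log v(n,Q)\Big),
\]
where $Q$ runs over the compact sets with $K\subset Q\subset D$.

We turn to the dynamical quantities. Let $\Omega$ be the space of two-sided orbits
$z=(u_t,x_t)_{t\in\Z}$, with the product topology, and let $\tau$ be the left shift. Let
$\Mc(D)$ be the set of ergodic $\tau$-invariant Borel probability measures under which $x_0$
lies almost surely in some compact subset of $D$. For $\mu\in\Mc(M)$, let $\Lambda(\mu)$ be
the sum of the positive Lyapunov exponents of the cocycle $Df_{u_0}(x_0)$, counted with
multiplicity. Let $\mathcal U$ be the $\sigma$-algebra generated by all the inputs. For a
countably valued function $a$ on $\Omega$ with finite entropy, put $a_t=a\circ\tau^t$ and
\[
h(\mu,a)=H_\mu(a_0\mid a_{-1},a_{-2},\dots;\ \mathcal U).
\]
The {\it fibre entropy} is $h(\mu)=\sup_a h(\mu,a)$, and the {\it defect} is
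\[
\Delta(\mu)=\Lambda(\mu)-h(\mu).
\]
It is nonnegative; this is Ruelle's inequality, and it will also come out of the proof.

\bigskip\noindent
{\bf Main Theorem.} {\it Let $D$ be controllable, and let $K\subset D$ be compact with
nonempty interior. Then
\[
R(K,D)=e(D)=\inf_{\mu\in\Mc(D)}\big(\Lambda(\mu)-h(\mu)\big).
\]
The same holds with $\liminf$ in place of $\limsup$ in the definitions of $R$ and $e$.}

\bigskip
The lower bound for $R$ comes from an inequality that needs no controllability. Let
$z^+=(u_t,x_t)_{t\ge0}$ be a random forward orbit, and let $\mu^+$ be the projection of
$\mu$ to the space of forward orbits. We say that $z^+$ {\it settles on} $\mu$ if
\[
\frac1n\sum_{t<n}\Pr(\tau^tz^+\in A)\to\mu^+(A)\qquad\mbox{for every Borel set }A .
\]
This is asymptotic mean stationarity in the sense of \cite{GK}. We write $I$ for mutual
information.

\begin{thm}\label{thm:info}
Suppose $z^+$ settles on $\mu\in\Mc(M)$, and the law of $x_0$ is absolutely continuous. Then
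\[
\liminf_{n\to\infty}\frac1n\,I(x_0;u_0,\dots,u_{n-1})\ \ge\ \Lambda(\mu)-h(\mu).
\]
\end{thm}

The inputs here may include disturbances as well as controls. Let $\omega$ collect the
disturbances and any randomness used by the coder and the controller. Suppose that a
memoryless channel of capacity $\mathsf C$ is used once per step, with outputs
$y_0,y_1,\dots$. The symbol sent at time $t$ may be any function of $x_0$, $\omega$ and the
earlier outputs, and $u_t$ is a function of $\omega,y_0,\dots,y_t$. Assume that $x_0$,
$\omega$ and the channel noise are independent. Then
\[
I(x_0;u_0,\dots,u_{n-1})\le\sum_{t<n}I(x_0;y_t\mid y_0,\dots,y_{t-1},\omega)\le n\mathsf C,
\]
and we obtain:

\begin{cor}\label{cor:channel}
If $x_0$ has a density and the closed loop settles on $\mu\in\Mc(M)$, then
$\mathsf C\ge\Lambda(\mu)-h(\mu)$.
\end{cor}

For diffeomorphisms, Ruelle's inequality for the inverse shows that $\Lambda-h$ is at least
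the sum of all the exponents. So for compactly supported ergodic closed loops,
Corollary \ref{cor:channel} refines bounds of the type found in \cite{Yu,GKY}. When the
inputs are independent of $x_0$, Theorem \ref{thm:info} is the entropy formula of Ledrappier
and Young \cite{LY88}. It shows that independence can be weakened to a vanishing rate of
information. For diffeomorphisms of a compact manifold the entropy formula is equivalent to
the SRB property \cite{BL}, so the sample measures are then still SRB whenever there is a
positive exponent.

Both theorems are deduced in Section 2 from a pair of volume estimates, which are proved in
Sections 3 and 4. Section 5 treats continuous time, closed target sets and prescribed time
averages, and gives two examples.

\bigskip\noindent
{\it Notation and standard facts.}
\begin{itemize}
\item[--] $\vol$ is Riemannian volume, $\Leb$ is Lebesgue measure, and logarithms are
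natural. Constants $C,c>0$ may change from line to line and do not depend on $n$.
\item[--] For each compact $Q$ there are $r_0>0$ and $L\ge2$ such that
$d(f_ux,f_uy)\le L\,d(x,y)$ for all $u\in U$, $x\in Q$ and $d(x,y)\le r_0$.
\item[--] The supremum defining $h(\mu)$ is approached by functions $a=\Pc(x_0)$, where $\Pc$
is a finite partition of $M$ whose boundary is null for the law of $x_0$. For such $a$, let
$\mu_u$ be the conditional measure given all the inputs. Then $-\frac1n\log$ of the
$\mu_u$-measure of the set of orbits sharing $a_0,\dots,a_{n-1}$ with $z$ tends to $h(\mu,a)$
for $\mu$-a.e.\ $z$. These are the relative Kolmogorov--Sinai and
Shannon--McMillan--Breiman theorems; see \cite{Bo}.
\end{itemize}


\section{Preliminaries and Main Proposition}

\subsection{Lyapunov charts (review)}

Fix $\mu\in\Mc(M)$ and a compact set $Q_\mu$ carrying $x_0$. Let $k\in\{0,\dots,d\}$ be the
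number of positive exponents, and fix $\lambda\in(0,1)$ smaller than all of them. Write
points of $\R^k\times\R^{d-k}$ as $\zeta=(\xi,\eta)$, and let $|\zeta|$ be the larger of the
Euclidean norms of $\xi$ and $\eta$.

\begin{prop}\label{prop:charts}
Let $0<\e<\lambda/10$. On an invariant Borel set of full measure there are a Borel function
$l\ge\max\{1,1/r_0\}$ with $l\circ\tau^{\pm1}\le e^\e l$, and Borel linear isomorphisms
$L_z:\R^k\times\R^{d-k}\to T_{x_0}M$, with the following properties.
\begin{itemize}
\item[(a)] $\|L_z\|\le1$ and $\|L_z^{-1}\|\le l(z)$. The map $\Phi_z=\exp_{x_0}\circ L_z$ is an
embedding of the ball $|\zeta|\le1/l(z)$, with Jacobian between $c\,l(z)^{-d}$ and $C$.
\item[(b)] On this ball, the map $\tilde f_z=L_{\tau z}^{-1}\circ\exp_{x_1}^{-1}\circ
f_{u_0}\circ\Phi_z$ is defined and has the form $(A^u_z\oplus A^{cs}_z)+g_z$, where
\[
\|(A^u_z)^{-1}\|\le e^{-\lambda},\qquad\|A^{cs}_z\|\le e^\e,\qquad g_z(0)=0,\qquad
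\|Dg_z\|\le\e .
\]
\item[(c)] The products $J_n(z)=\prod_{t<n}|\det A^u_{\tau^tz}|$ satisfy
$\frac1n\log J_n(z)\to\Lambda(\mu)$.
\end{itemize}
\end{prop}

This is the usual construction; see \cite{LY85} and \cite[Section 2]{BY}. It uses only
Oseledets' theorem and a $C^2$ bound near $Q_\mu$, and so applies to any ergodic process of
inputs. Indeed, let $E^u\oplus E^{cs}$ be the splitting into positive and nonpositive
exponents. Give $E^u$ the squared norm $\sum_{t\ge0}e^{2\lambda t}\|Df^{-t}\,\cdot\,\|^2$ and
$E^{cs}$ the squared norm $\sum_{t\ge0}e^{-2\e t}\|Df^{t}\,\cdot\,\|^2$, and let $2L_z$ be an
isometry on each factor. Then $\|L_z^{-1}\|\le l'(z)$ for some $l'\ge1$ with
$l'\circ\tau^{\pm1}\le e^\e l'$, and the second derivative of $\tilde f_z$ is at most
$Cl'(z)$. A large constant multiple of $l'$ serves as $l$. Item (c) holds because $J_n$ differs
from $|\det Df^n|_{E^u}|$ by a subexponential factor. If $k=0$ we put $J_n=1$.

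By (a), every $y$ with $d(y,x_0)<l(z)^{-2}$ is $\Phi_z\zeta$ for some $|\zeta|<1/l(z)$.

\subsection{Steering with a free parameter}

\begin{lem}\label{lem:steer}
Let $D$ be controllable, $Q\subset D$ compact, $y\in D$, and $O$ a neighbourhood of $y$. There
are an open neighbourhood $Y$ of $y$, a compact set $Q'\subset D$, compact sets
$X_1,\dots,X_{j_0}$ covering $Q$, and continuous maps $W_j:\B\to U^{m_j}$ with $m_j\ge1$, such
that $\Psi_j(x,p)=f_{W_j(p)}x$ has these properties.
\begin{itemize}
\item[(a)] $W_j(p)$ keeps $x$ in $Q'$ for all $x\in X_j$ and $p\in\B$.
\item[(b)] For $x\in X_j$, the map $\Psi_j(x,\cdot)$ is a $C^1$ embedding of $\B$ with Jacobian
between $c$ and $C$, and $Y\subset\Psi_j(x,\B)\subset O$.
\item[(c)] For $p\in\B$, the map $\Psi_j(\cdot,p)$ is $C$-Lipschitz on $X_j$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in Q$ and $y_*=f_{W(0)}x_*$. Use (C1) to go from $x$ to $x_*$, then apply $W(sp)$, and
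then apply a fixed word that leads from $y_*$ to $y$ within $D$. The endpoint is a $C^1$
function of the initial point and of $p$. At $(x,0)$ it equals $y$, and its derivative in $p$ is
invertible because the $f_u$ are local diffeomorphisms. Choose $s>0$ small, and then a small
closed ball $X$ about $x$. By continuity and the inverse function theorem, (a)--(c) hold on $X$
with some neighbourhood of $y$. Cover $Q$ by finitely many such balls and intersect the
neighbourhoods.
\end{proof}

\subsection{Main Proposition and proof of Theorem \ref{thm:info}}

For a compact set $\Gamma\subset\Omega$ and a word $w\in U^n$, let
\[
\Gamma_n(w)=\{x_0:\ z\in\Gamma,\ (u_0,\dots,u_{n-1})=w\}.
\]
These are the points that can be given {\it some} past, and some continuation of $w$, so that
the resulting orbit lies in $\Gamma$. The set of pairs $(w,x)$ with $x\in\Gamma_n(w)$ is compact.

\begin{prop}[Main Proposition]\label{prop:main}
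Let $\mu\in\Mc(M)$. Then $h(\mu)\le\Lambda(\mu)$, and for each $\delta>0$ the following hold.
\begin{itemize}
\item[(a)] There are a compact set $\Gamma$ with $\mu(\Gamma)>0$ and an integer $n_0$ such that
\[
\vol\Gamma_n(w)\le e^{-n(\Delta(\mu)-\delta)}\qquad\mbox{for all $n\ge n_0$ and all $w\in U^n$.}
\]
\item[(b)] If $Q$ is a compact neighbourhood of $Q_\mu$, then
$v(n,Q)\ge e^{-n(\Delta(\mu)+\delta)}$ for all large $n$.
\end{itemize}
\end{prop}

It matters that (a) holds for every word, since the word will be allowed to depend on the
initial point.

\begin{proof}[Proof of Theorem \ref{thm:info} assuming Proposition \ref{prop:main}]
Write $\Delta=\Delta(\mu)$. We may assume $\Delta>0$. Fix $0<\delta<\min\{1,\Delta\}$, take
$\Gamma$ from (a), and let $\Gamma^+$ be its projection to the space of forward orbits.

Let $Z$ be the set of forward orbits that never enter $\Gamma^+$. By ergodicity $\mu^+(Z)=0$.
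Since $\tau Z\subset Z$, we have $\Pr(z^+\in Z)\le\Pr(\tau^tz^+\in Z)$ for all $t$. Averaging in
$t$ gives $\Pr(z^+\in Z)=0$. Let $\psi$ be the density of $x_0$. We can now choose $s_0$, $b$ and a
compact set $K_0$ such that, with probability at least $1-\delta$,
\[
x_0\in K_0,\qquad\psi(x_0)\le b,\qquad\tau^sz^+\in\Gamma^+\mbox{ for some }s\le s_0 .
\]
For $n\ge n_0+s_0$ and $w\in U^n$ put
\[
S(w)=\{x\in K_0:\ \psi(x)\le b,\ \ f^s_wx\in\Gamma_{n-s}(w_s,\dots,w_{n-1})\mbox{ for some }s\le s_0\}.
\]
By compactness, the local diffeomorphisms $f^s_w$ with $s\le s_0$ have uniformly bounded
multiplicity on $K_0$, and Jacobians bounded below there. So (a) gives
$\Pr(x_0\in S(w))\le Ce^{-n(\Delta-\delta)}$ for each fixed $w$.

Consider the Borel set $\{(w,x):x\in S(w)\}$. Under the joint law of $(u_0,\dots,u_{n-1})$ and
$x_0$ it has probability $\alpha\ge1-\delta$. Under the product of their laws it has probability
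$\beta\le Ce^{-n(\Delta-\delta)}$. Relative entropy does not increase when we pass to a
partition into two sets, so for large $n$
\[
I(x_0;u_0,\dots,u_{n-1})\ge\alpha\log\frac1\beta-\log2
\ge(1-\delta)\big(n(\Delta-\delta)-\log C\big)-\log2 .
\]
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{Proof of Main Theorem assuming Proposition \ref{prop:main}}

Put $\Delta_*=\inf_{\mu\in\Mc(D)}\Delta(\mu)$. It is finite, because (C1) provides periodic
orbits in $D$. Part (b) of Proposition \ref{prop:main} gives $e(D)\le\Delta_*$. We will prove that
for every compact $Q$ with $K\subset Q\subset D$,
\begin{align}
\Delta_*&\le\liminf_{n\to\infty}\frac1n\log r(n,K,Q),\label{eq:converse}\\
R(K,D)&\le\liminf_{n\to\infty}\Big(-\frac1n\log v(n,Q)\Big).\label{eq:cover}
\end{align}
Together these three inequalities give all the assertions of the theorem.

\bigskip\noindent
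{\it (A) From a controller to a stationary process: proof of \eqref{eq:converse}.}
Apply Lemma \ref{lem:steer} to $Q$, with $y$ an interior point of $K$ and $O=K$. The resulting
objects do not depend on $n$. Fix $n$ with $r=r(n,K,Q)<\infty$, and words $w^1,\dots,w^r$ as in
the definition of $r$.

We run the system in cycles. A cycle starts at a point $q\in K$. First apply $w^i$, where $i$ is
the least index such that $w^i$ keeps $q$ in $Q$. Let $j$ be the least index with
$f_{w^i}q\in X_j$. Then draw $p$ uniformly from $\B$, independently of everything before, and
apply $W_j(p)$. The cycle stays in $Q\cup Q'$ and ends in $K$. Its length lies between $n$ and
$n+\max_jm_j$.

The starting points $q_s$ of successive cycles form a Markov chain on $K$. By Lemma
\ref{lem:steer}(b), its transition probabilities have densities bounded by a constant $C$. The
transition operator is bounded on $L^2(K)$ and preserves the weakly compact convex set of
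probability densities bounded by $C$, so there is a stationary law. Passing to an ergodic
component, we get an ergodic stationary law. Like every stationary law of this chain, it has a
density bounded by $C$.

Let $(q_s,p_s)_{s\in\Z}$ be the corresponding two-sided stationary ergodic process.
Concatenating its cycles gives a random orbit $z\in\Omega$ with $x_0=q_0$. If $\ell$ is the length
of cycle $0$, then
\[
\mu=\frac1{\mathbb E\ell}\,\mathbb E\sum_{t<\ell}\delta_{\tau^tz}
\]
is a factor of a tower over an ergodic system. Hence it is invariant and ergodic, and
$\mu\in\Mc(D)$. The law of $z$ is at most $(\mathbb E\ell)\,\mu$, so by the ergodic theorem $z^+$
settles on $\mu$. Also, $x_0$ has a density.

The sequence $(p_s)_{s\ge0}$ is independent of $x_0$. Given this sequence, the first $t$ inputs
are determined by the pairs $(i,j)$ used in the first $\lceil t/n\rceil$ cycles. Therefore
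\[
I(x_0;u_0,\dots,u_{t-1})\le\lceil t/n\rceil\log(rj_0).
\]
Theorem \ref{thm:info} now gives
\[
\Delta_*\le\Delta(\mu)\le\frac1n\log\big(j_0\,r(n,K,Q)\big).
\]
Since $j_0$ does not depend on $n$, this proves \eqref{eq:converse}.

\bigskip\noindent
{\it (B) From one word to a controller: proof of \eqref{eq:cover}.}
Let $Q_1\subset D$ be a compact neighbourhood of $Q$. Apply Lemma \ref{lem:steer} to $Q_1$ and to
each $y\in Q$, with $O=D$, and cover $Q$ by finitely many of the resulting sets $Y$. Let
$Q''\subset D$ be the union of $Q_1$ and the corresponding sets $Q'$. Only finitely many families
$W_j$ are involved, so the constants below do not depend on $n$.

Let $n$ be large and suppose $v=v(n,Q)>0$. Choose $w\in U^n$ such that the set $S$ of points kept
in $Q$ by $w$ has volume at least $v/2$. One of our sets $Y$ has $\vol(S\cap Y)\ge cv$. We use the
$X_j$, $W_j$ and $\Psi_j$ belonging to this $Y$. By Lemma \ref{lem:steer}(b), for $x\in X_j$ and
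$p$ uniform in $\B$,
\[
\Pr\big(\Psi_j(x,p)\in S\big)\ge cv .
\]
Let $L$ be the local Lipschitz constant for $Q$. Choose an $L^{-2n}$-dense subset of $X_j$ with at
most $CL^{2nd}$ points, and draw $p_1,\dots,p_N$ independently. The probability that some point of
this subset is sent into $S$ by none of the $p_i$ is at most $CL^{2nd}e^{-cvN}$. This is less than
$1$ for some $N\le C'n/v$. Fix such a choice of $p_1,\dots,p_N$ for each $j$.

By Lemma \ref{lem:steer}(c), every $x\in X_j$ is sent by some $W_j(p_i)$ to within $CL^{-2n}$ of
$S$. Under $w$, the image then stays within $CL^{-n}$ of an orbit in $Q$, and so stays in $Q_1$.

We have found at most $Cn/v$ words, namely the $W_j(p_i)$ followed by $w$, each of length at least
$n$. Every point of $Q_1$ is kept in $Q''$, and brought back to $Q_1$, by one of them. Repeating
this cycle gives
\[
r(t,K,Q'')\le(Cn/v)^{\lceil t/n\rceil}\quad\mbox{for all }t,\qquad\mbox{hence}\qquad
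R(K,D)\le\frac1n\log\frac{Cn}{v(n,Q)} .
\]
This proves \eqref{eq:cover}. \qed


\section{Geometry of pushed-forward discs}

Fix $z$ as in Proposition \ref{prop:charts} and $n\ge1$. Write $l_t$, $\tilde f_t$, $A^u_t$,
$A^{cs}_t$ and $g_t=(g^u_t,g^{cs}_t)$ for the objects attached to $\tau^tz$. Given
$\zeta=\zeta_0$, let $\zeta_{t+1}=\tilde f_t\zeta_t$ as long as this is defined, and write
$\zeta_t=(\xi_t,\eta_t)$. Put
\[
\rho_t=l_0^{-1}e^{2\e t-4\e n}\qquad(0\le t\le n).
\]
Then $\rho_t\le e^{-2\e n}$. Since $l_t\le l_0e^{\e t}$, we also have $\rho_t<1/l_t$. We consider
two tubes around the orbit of $z$:
\[
T_n(z)=\{\zeta:|\zeta_t|<1/l_t\mbox{ for }0\le t\le n\},\qquad
T'_n(z)=\{\zeta:|\zeta_t|\le\rho_t\mbox{ for }0\le t\le n\}.
\]
The first is open and contains the second.

\begin{lem}\label{lem:tubes}
With constants depending only on $d$,
\[
\Leb T_n(z)\le\frac{C}{(1-\e)^{kn}J_n(z)},\qquad
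\Leb T'_n(z)\ge\frac{c\,\rho_0^d}{(1+\e)^{kn}J_n(z)} .
\]
\end{lem}

\begin{proof}
We cut the chart into the flat discs $\eta=\mathrm{const}$ and push each one forward. Fix $\eta$,
and let $F(\xi)=\xi_n$ for $\xi$ in the open set $\{\xi:(\xi,\eta)\in T_n(z)\}$. When $k=0$ the
discs are points, Steps 1 and 2 are empty, and $\Leb$ on $\R^0$ is counting measure.

\smallskip
{\it Step 1. The image is a graph.} Let $(\xi',\eta')$ be either a tangent vector at a point of the
ball $|\zeta|\le1/l_t$, or the difference of two points of this convex set. Suppose
$|\eta'|\le|\xi'|$. By Proposition \ref{prop:charts}(b), the corresponding vector $(\xi'',\eta'')$
after one step satisfies
\[
|\xi''|\ge(e^\lambda-\e)|\xi'|,\qquad|\eta''|\le(e^\e+\e)|\xi'|\le|\xi''| .
\]
Applied inductively to differences, this shows that $F$ is injective. Applied to tangent vectors,
it shows that each tangent plane of the disc at time $t$ is the graph of a linear map
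$G_t:\R^k\to\R^{d-k}$ with $\|G_t\|\le1$.

\smallskip
{\it Step 2. The Jacobian.} The derivative $DF$ is the product over $t<n$ of the linear maps
\[
\xi'\mapsto A^u_t\xi'+Dg^u_t(\zeta_t)(\xi',G_t\xi').
\]
Each has the form $A^u_t(\mathrm{Id}+E_t)$ with $\|E_t\|\le\e$. Therefore
\begin{equation}\label{eq:jac}
(1-\e)^{kn}J_n(z)\le|\det DF|\le(1+\e)^{kn}J_n(z).
\end{equation}
Now $F$ is injective and takes values in the unit ball of $\R^k$. The change of variables formula
bounds the measure of each slice of $T_n(z)$. Integrating over $|\eta|\le1$ gives the first
estimate.

\smallskip
{\it Step 3. The image crosses the thin tube.} Let $|\eta|\le\rho_0$ and $|\xi_*|\le\rho_n$. We
claim that some $(\xi,\eta)\in T'_n(z)$ has $F(\xi)=\xi_*$. Consider the compact convex set of all
sequences $(\zeta_0,\dots,\zeta_n)$ with $|\zeta_t|\le\rho_t$, not necessarily orbits. Send such a
sequence to the one given by $\hat\eta_0=\eta$, $\hat\xi_n=\xi_*$ and
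\[
\hat\xi_t=(A^u_t)^{-1}\big(\xi_{t+1}-g^u_t(\zeta_t)\big),\qquad
\hat\eta_{t+1}=A^{cs}_t\eta_t+g^{cs}_t(\zeta_t)\qquad(0\le t<n).
\]
We have
\[
|\hat\xi_t|\le e^{-\lambda}(e^{2\e}+\e)\rho_t\le\rho_t,\qquad
|\hat\eta_{t+1}|\le(e^\e+\e)\rho_t\le\rho_{t+1}.
\]
By Brouwer's theorem the map has a fixed point. A fixed point is an orbit with the required
boundary values, which proves the claim.

So for $|\eta|\le\rho_0$, the image under $F$ of the slice of $T'_n(z)$ contains a ball of radius
$\rho_n\ge\rho_0$. The upper bound in \eqref{eq:jac} bounds the measure of this slice from below.
Integrating over $|\eta|\le\rho_0$ gives the second estimate.
\end{proof}

The slow widening of the thin tube, by the factor $e^{2\e}$ per step, is what accommodates zero
exponents.


\section{Proof of the volume estimates}

It remains to count tubes. Write $\Lambda=\Lambda(\mu)$ and $h=h(\mu)$. We obtain both estimates
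with a fixed multiple of $\delta$ in place of $\delta$, which suffices. Choose $\e<\lambda/10$ so
small that
\[
(1-\e)^{-d}\le e^\delta,\qquad(1+\e)^de^{4\e d}\le e^\delta .
\]
Choose $l_*$ so that the uniformity set $G=\{l\le l_*\}$ has measure greater than $3/4$. All orbits
below are taken in an invariant set of full measure on which the charts are defined, $x_0\in Q_\mu$,
and $G$ is visited infinitely often in the future.

\subsection{Disjoint tubes: proof of Proposition \ref{prop:main}(b)}

Let $h'<h$ be a real number. Choose a finite partition $\Pc$ of $M$ with null boundary such that
$a=\Pc(x_0)$ has $h(\mu,a)>h'$. Call $(a_0,\dots,a_{n-1})$ the {\it name} of an orbit. Choose
$\theta>0$ with $(\#\Pc)^\theta\le e^\delta$. Then choose $\sigma>0$ so small that the set $\partial$
of points $x$ whose $\sigma$-ball is not contained in $\Pc(x)$ has probability less than $\theta$
under the law of $x_0$.

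By the ergodic theorem, the Shannon--McMillan--Breiman theorem and Proposition
\ref{prop:charts}(c), there are a Borel set $\Gamma\subset G$ with $\mu(\Gamma)>1/2$ and an integer
$n_0$ such that, for $z\in\Gamma$ and $n\ge n_0$:
\begin{itemize}
\item[(i)] $J_n(z)\le e^{n(\Lambda+\delta)}$;
\item[(ii)] $x_t\in\partial$ for at most $\theta n$ values of $t\in[0,n)$;
\item[(iii)] the orbits with the same name as $z$ have $\mu_u$-measure at most $e^{-nh'}$.
\end{itemize}
Fix an input sequence $u$ with $\mu_u(\Gamma)>1/2$, and let $w=(u_0,\dots,u_{n-1})$. Among the orbits
in $\Gamma$ with these inputs, choose a maximal family $\mathcal F$ such that any two of its members
are at distance at least $\sigma$ at some time $t\in[0,n)$. This family is finite, since $Q_\mu$ is
compact.

Every orbit in $\Gamma$ with inputs $u$ stays at distance less than $\sigma$ from some
$z\in\mathcal F$ during $[0,n)$. By (ii), its name is one of at most $e^{\delta n}$ names determined
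by $z$. By (iii),
\[
\#\mathcal F\ge\tfrac12e^{n(h'-\delta)} .
\]

Under $w$, a point of $\Phi_zT'_n(z)$ stays within $e^{-2\e n}$ of the orbit $z$ up to time $n$. For
large $n$, the sets $\Phi_zT'_n(z)$ with $z\in\mathcal F$ are therefore disjoint, and $w$ keeps their
points in $Q$. We have $\rho_0\ge l_*^{-1}e^{-4\e n}$. So by Lemma \ref{lem:tubes}, (i) and
Proposition \ref{prop:charts}(a), each of these sets has volume at least
$ce^{-n(\Lambda+2\delta)}$. Hence
\[
v(n,Q)\ge c\,e^{-n(\Lambda-h'+3\delta)}\qquad\mbox{for all large }n .
\]
Since $v(n,Q)\le\vol Q<\infty$, and $h'<h$ and $\delta>0$ are arbitrary, this shows that
$h\le\Lambda$. In particular $h$ is finite, and taking $h'=h-\delta$ proves (b). \qed

\subsection{Covering by tubes: proof of Proposition \ref{prop:main}(a)}

We first encode orbits finely enough that two orbits with the same code can share their charts. We
then count codes using only the finite word $w$.

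\medskip\noindent
{\it The code.} We follow Ma\~n\'e \cite{Ma}. Let $L\ge2$ be the local Lipschitz constant for
$Q_\mu$; note that $L\ge e^{2\e}$. For $j\ge1$, let $\Qc_j$ be a Borel partition of $Q_\mu$ into at
most $CL^{2jd}$ sets of diameter less than $l_*^{-2}L^{-2j}$. For $z\in G$ let $N(z)\ge1$ be the
first return time to $G$, and define
\[
a(z)=\big(N(z),\ \Qc_{N(z)}(x_0)\big)\quad\mbox{for }z\in G,\qquad a(z)=*\quad\mbox{for }z\notin G .
\]
By Kac's formula $\int_GN\,d\mu=1$. Thus $N$ has finite entropy on $G$, and
$\int_G\log\#\Qc_N\,d\mu<\infty$. It follows that $a$ has finite entropy, and so $h(\mu,a)\le h$.
The {\it name} of $z$ is again $(a_0,\dots,a_{n-1})$.

\begin{lem}\label{lem:share}
If $z,z'\in G$ have the same name and the same inputs at times $0,\dots,n-1$, then
$x'_0\in\Phi_zT_n(z)$.
\end{lem}

\begin{proof}
Fix $0\le t\le n$. Let $s$ be the last time not exceeding $\min\{t,n-1\}$ at which $\tau^sz\in G$,
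and put $j=N(\tau^sz)$. Then $t-s\le j$. The points $x_s$ and $x'_s$ lie in the same element of
$\Qc_j$, and the same maps act on them up to time $t$. So
\[
d(x_t,x'_t)<L^{t-s}\,l_*^{-2}L^{-2j}\le l_*^{-2}e^{-2\e(t-s)}\le l(\tau^tz)^{-2}.
\]
The same bound at the intermediate times keeps the distance below $r_0$, which justifies the use of
$L$. Hence $x'_t=\Phi_{\tau^tz}\zeta_t$ with $|\zeta_t|<1/l(\tau^tz)$, and these $\zeta_t$ form an
orbit of the chart maps.
\end{proof}

No relation between the pasts of $z$ and $z'$ is needed here. As in \cite{BY}, one chosen past
supplies the charts for a whole set of forward orbits.

\medskip\noindent
{\it Counting names.} By martingale convergence there is $m$ such that
\[
H_\mu(a_0\mid a_{-m},\dots,a_{-1};\,u_{-m},\dots,u_m)<h+\delta .
\]
Let $\kappa(\,\cdot\mid\cdot\,)$ be a Borel version of this conditional distribution which is a
probability vector for every value of the condition. Let $\kappa_0$ be the law of $a_0$. For $n>2m$
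and {\it any} word $w\in U^n$, define a probability measure $\pi_w$ on strings
$b=(b_0,\dots,b_{n-1})$ of symbols by
\[
\pi_w(b)=\prod_{t<m\ {\rm or}\ t\ge n-m}\kappa_0(b_t)
\prod_{m\le t<n-m}\kappa(b_t\mid b_{t-m},\dots,b_{t-1};\,w_{t-m},\dots,w_{t+m}).
\]
Evaluate it on the name of $z$, with $w=(u_0,\dots,u_{n-1})$. By the ergodic theorem,
$-\frac1n\log$ of the second product converges almost surely to the conditional entropy above. The
first product contributes $o(1)$, since $\log\kappa_0(a_0)$ is integrable.

By inner regularity we can therefore choose a compact set $\Gamma\subset G$ of positive measure, and
an integer $n_0$, such that for $z\in\Gamma$ and $n\ge n_0$,
\[
\pi_{(u_0,\dots,u_{n-1})}(a_0,\dots,a_{n-1})\ge e^{-n(h+\delta)},\qquad
J_n(z)\ge e^{n(\Lambda-\delta)} .
\]
Now fix any $w\in U^n$. Because $\pi_w$ is a probability measure, the orbits in $\Gamma$ whose inputs
at times $0,\dots,n-1$ form the word $w$ have at most $e^{n(h+\delta)}$ different names. Choose one
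orbit $z$ for each name. By Lemma \ref{lem:share}, the corresponding sets $\Phi_zT_n(z)$ cover
$\Gamma_n(w)$. By Lemma \ref{lem:tubes} and Proposition \ref{prop:charts}(a), each has volume at most
$Ce^{-n(\Lambda-2\delta)}$. Hence
\[
\vol\Gamma_n(w)\le Ce^{-n(\Lambda-h-3\delta)},
\]
with $C$ independent of $w$ and $n$. This proves (a). \qed

\medskip
This finishes the proof of Proposition \ref{prop:main}, and with it the proofs of Theorem
\ref{thm:info} and the Main Theorem.


\section{Consequences and examples}

\subsection{Control sets in continuous time}

Consider $\dot x=V_0(x)+\sum_ia_i(t)V_i(x)$, with finitely many smooth vector fields and with $a(t)$
in a compact convex set $A$. Assume that solutions exist for all time. Let $U=L^\infty([0,1],A)$ with
the weak$^*$ topology, and let $f_u$ be the time-one map. Then $U$ is compact and metrizable, and
$f_u(x)$ is continuous in $(u,x)$ \cite{CKl}. The same fact, applied to the equations for the first
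two derivatives, puts us in the setting of Section 1.

Let $D$ be an open set in which any two points are joined by a trajectory, and which contains every
trajectory whose endpoints lie in it. The interior of a control set of a locally accessible system
has these properties \cite{CKl}. {\it Strong accessibility} at $x_*$ means that the vector fields
$(V_0+\sum_ia_iV_i,\,1)$ on $M\times\R$, for $a\in A$, satisfy the Lie algebra rank condition at
$(x_*,0)$.

\begin{cor}
If strong accessibility holds at one point $x_*\in D$, then the Main Theorem applies to $D$. The rates
are the same whether the state is constrained at integer times or at all times.
\end{cor}

\begin{proof}
By Krener's theorem \cite{Kr} on $M\times\R$, there are $d+1$ constant controls and small positive
durations at which the map from the durations to the pair (endpoint, total time) has rank $d+1$.
Fixing the total time $T$ gives a $d$-parameter family of controls whose endpoint map from $x_*$ is a
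local diffeomorphism onto a neighbourhood of some $y_*\in D$. By appending a short constant control,
we can reach $y_*$ at every time in an interval.

The durations of loops at $x_*$ thus form a semigroup containing an interval, and so they include all
large real numbers. Any two points of $D$ can therefore be joined in integer time, which is (C1).
Continuing our family by a fixed control, from $y_*$ to $x_*$ and up to an integer time, gives (C2).
Finally, the trajectories of duration one with both endpoints in a compact set $Q\subset D$ fill a
compact subset of $D$.
\end{proof}

\subsection{Closed target sets}

The Main Theorem keeps the state away from the boundary of $D$. In a nested family this makes no
difference, except possibly at countably many parameters. We make no claim about those parameters.

\begin{cor}
For $s$ in an open interval, let $U_s\subset U$ be increasing compact sets, and let $D_s\supset K$ be
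controllable with inputs in $U_s$. Suppose $K$ is compact with nonempty interior, and
$\overline{D_s}$ is a compact subset of $D_{s'}$ whenever $s<s'$. Then for all but countably many $s$,
with inputs in $U_s$,
\[
h_{\rm inv}(K,\overline{D_s})=\inf\{\Lambda(\mu)-h(\mu):\ \mu\mbox{ ergodic},\
x_0\in\overline{D_s}\mbox{ a.s.}\}.
\]
\end{cor}

\begin{proof}
Let $R(s)$ be the common value in the Main Theorem for $(U_s,D_s)$. It is nonincreasing in $s$. For
$s<s'$, both sides of the formula lie between $R(s')$ and $R(s)$. So they agree wherever $R$ is
continuous.
\end{proof}

\subsection{Prescribed time averages}

Let $\varphi:U\times M\to\R$ be a continuous cost. Define $r(n,K,Q,\gamma)$ like $r(n,K,Q)$, requiring
in addition that the word $w$ used for $x$ satisfies
$\sum_{t<n}\varphi(w_t,f^t_wx)\le\gamma n$.

\begin{cor}
Under the hypotheses of the Main Theorem, for every $\gamma_0\in\R$,
\[
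\inf_{Q,\ \gamma<\gamma_0}\ \limsup_{n\to\infty}\frac1n\log r(n,K,Q,\gamma)
=\inf\Big\{\Delta(\mu):\ \mu\in\Mc(D),\ \int\varphi(u_0,x_0)\,d\mu<\gamma_0\Big\},
\]
where $\inf\emptyset=\infty$.
\end{cor}

\begin{proof}
In part (A) of Sect.\ 2.4, choose $w^i$ to satisfy the cost condition as well. Each cycle then has cost
at most $\gamma n+C$ and length $n+O(1)$. For large $n$ the measure constructed there has mean cost
below $\gamma_0$. This gives ``$\ge$''.

Conversely, let $\mu$ have mean cost less than $\gamma$, where $\gamma<\gamma_0$. In Sect.\ 4.1, also
require uniform convergence on $\Gamma$ of the averages of $\varphi$. The points counted there follow
orbits of $\Gamma$ to within $e^{-2\e n}$, so their average cost is $\int\varphi\,d\mu+o(1)$. Use the set
of these points as $S$ in part (B) of Sect.\ 2.4. The steering words have bounded length and the error
$CL^{-n}$ tends to zero, so each cycle also has average cost $\int\varphi\,d\mu+o(1)$. For fixed large
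$n$, an unfinished last cycle adds a bounded amount. The cost up to time $t$ is thus at most $\gamma t$
for all large $t$, and the count of words gives ``$\le$''.
\end{proof}

\subsection{Two examples}

{\it The entropy term is needed.} Let $B\in SL(2,\Z)$ be hyperbolic with spectral radius $b$. On
$\mathbb T^2\times\R$ let
\[
f_u(y,s)=(By+u',\,2s+u''),\qquad|u'|\le\alpha,\quad|u''|\le1,
\]
where $\alpha>0$. The set $D=\mathbb T^2\times(-1,1)$ is controllable. Indeed, $s$ can be brought to $0$,
held there, and then sent to any point of $(-1,1)$, while the reachable set of $y$ fills the torus after
sufficiently many steps. Condition (C2) holds in one step.

Every $\mu\in\Mc(D)$ has $\Lambda=\log b+\log2$. A bounded $s$-orbit is determined by the inputs, and the
maps of the torus are affine, so $h\le\log b$. Equality holds for $u\equiv0$ and Haar measure on
$\mathbb T^2\times\{0\}$. Hence $R(K,D)=\log2$, whereas every periodic orbit gives the upper bound
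$\log b+\log2$.

\medskip\noindent
{\it Controllability is needed.} Let $U$ be a single point, let $f$ be the time-one map of a flow with a
figure-eight attractor \cite{Y02}, and let $D$ be a small trapping neighbourhood of the attractor. Then
$R(K,D)=0$. The only member of $\Mc(D)$ is the point mass at the saddle, whose defect is its positive
exponent. The same example shows that in Theorem \ref{thm:info}, settling on $\mu$ cannot be replaced by
weak convergence of time averages.


\end{document}
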